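\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Subsolutions without Green's functions]{Uniform $L^\infty$ estimates: subsolutions without Green's functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the uniform $L^\infty$ estimate of Guo and Phong for fully nonlinear equations which admit a $\mathcal C$-subsolution, with respect to degenerating K\"ahler metrics. One volume estimate, applied twice, produces a point at which the solution is within a bounded distance of both its minimum and its maximum. The proof rests on Yau's theorem and the $\alpha$-invariant of a fixed metric. It requires no bound for Green's functions, no $L^1$ bound for the solution, and no estimate of Ko\l odziej type.
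\end{abstract}

\maketitle

\section{Introduction}

Two ideas meet in the estimate studied in this paper. One is the notion of $\mathcal C$-subsolution of Guan \cite{Gu} and Sz\'ekelyhidi \cite{Sz}, which yields a priori bounds for fully nonlinear equations when the background metric is fixed. The other is the comparison with an auxiliary Monge-Amp\`ere equation, developed by Guo, Phong and Tong \cite{GPT} after Chen and Cheng \cite{CC}, which tolerates degenerations of that metric. Guo and Phong combined them to show that a subsolution bounds the oscillation of the solution, uniformly over K\"ahler metrics with bounded class and bounded entropy \cite[Theorem 2.1]{GP}. Our purpose is to give a simpler proof of this theorem, which is the main result of their paper.

The proof in \cite{GP} starts from the uniform bounds for Green's functions of \cite{GPS, GPSS1}. These have since been simplified, and freed of a lower bound on the volume form, by Guedj and T\^o \cite{GT} and by Guo, Phong, Song and Sturm \cite{GPSS2}. Even with these improvements, the shortest route known to us has many stages. One proves Ko\l odziej's estimate \cite{K98} for degenerating classes, then a mean value inequality, then a bound for functions with bounded Laplacian, and then the bounds for the Green's function. From these one obtains integral bounds for the solution and for quasi-plurisubharmonic functions. A further auxiliary equation and a De Giorgi iteration then give the theorem. We replace this chain by one linear comparison and one geometric series.

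\medskip
We first set up the equations. Let $X$ be a compact connected complex manifold of dimension $n$, $\omega$ a K\"ahler metric, and $\chi$ a real $(1,1)$-form. Write $\chi_\varphi=\chi+\ddbar\varphi$, and denote by $\lambda[\chi]$ the vector of eigenvalues of $\chi$ with respect to $\omega$. Given a function $F$, the equation is
\begin{equation}\label{eqn:main}
f(\lambda[\chi_\varphi])=e^F,\qquad \lambda[\chi_\varphi]\in\Gamma .
\end{equation}
Here $f:\Gamma\to\mathbb R_{>0}$ is a symmetric function, and we assume:

\smallskip
(i) $\Gamma$ is an open convex symmetric cone which contains $\Gamma_n=\{\lambda_1,\dots,\lambda_n>0\}$ and is contained in $\Gamma_1=\{\lambda_1+\dots+\lambda_n>0\}$;

(ii) all the derivatives $\partial f/\partial\lambda_i$ are positive on $\Gamma$.

\smallskip
\noindent Subsolutions are understood in the quantitative sense of \cite{Sz, GP}.

\begin{definition}\label{defn:sub}
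Let $\delta,R>0$. The form $\chi'=\chi-\ddbar\theta$ is a $(\delta,R)$-subsolution of \eqref{eqn:main} if, at each $z\in X$,
$$
(\lambda[\chi']-\delta\mathbf 1+\Gamma_n)\cap\partial\Gamma^{e^{F(z)}}\subset B(0,R),
$$
where $\mathbf 1=(1,\dots,1)$ and $\Gamma^\sigma=\{\lambda\in\Gamma: f(\lambda)\ge\sigma\}$.
\end{definition}

The subsolution forces $u=\varphi+\theta$ to stay near its minimum on a set which carries a definite fraction $c$ of the volume. A statement of this kind is usually combined with an integral bound for $\max u-u$, as in \cite{Sz, GP}, and for degenerating metrics that bound comes from the Green's function. Our observation is that the integral bound is unnecessary if the volume estimate is proved with the exact constant $1/M$ of Lemma \ref{lem:volume} below. Since $\Delta_\omega u$ is bounded from below, the same lemma applies to $-\varepsilon u$, with $M\to1$ as $\varepsilon\to0$. Thus $u$ is near its maximum outside a set of relative volume less than $c$, and the two sets must meet.

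The tools in the proof of that lemma have well-known precedents. The iteration on sublevel sets is De Giorgi's, as used in \cite{K98, GPT}. Comparison with a convex combination of potentials, one of which has its Monge-Amp\`ere mass concentrated on a sublevel set, is familiar from stability estimates; see \cite{K03}, and \cite{Mc} for a recent version based on the maximum principle. Sublevel sets are measured relative to an extremal function as in \cite{BEGZ, GPTW}, though we need no regularity of this function. The hypothesis of the lemma is the supersolution property for the Monge-Amp\`ere equation, studied through envelopes in \cite{GLZ}; related reductions of Hessian equations appear in \cite{GL, Liu}. Finally, rescaling a function to make its Laplacian small is a step in both \cite{GT} and \cite{GPSS2}. The argument of \cite{GPSS2}, which plays a constant close to $1$ against a set of at most half the volume, is the closest precedent that we know for our last step.

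\medskip
The theorem is stated and proved in Section 2, and Section 3 contains two examples. We do not revisit the supplementary results of \cite{GP} on a fixed Hermitian metric and on another notion of subsolution.

\section{The K\"ahler case}

Fix a K\"ahler metric $\omega_X$ on $X$. To each K\"ahler metric $\omega$ we attach the probability measure
$$
d\mu=\frac{\omega^n}{V_\omega}=e^{F_\omega}\omega_X^n,\qquad V_\omega=\int_X\omega^n .
$$
For $A,K>0$ and $p>n$, let $\cV$ be the set of K\"ahler metrics $\omega$ such that
\begin{equation}\label{eqn:V}
[\omega]\cdot[\omega_X]^{n-1}\le A,\qquad \int_X|F_\omega|^pe^{F_\omega}\omega_X^n\le K .
\end{equation}
We consider $(\delta,R)$-subsolutions $\chi'=\chi-\ddbar\theta$ for which
\begin{equation}\label{eqn:chi}
-n\kappa_1\le\tr_\omega\chi'\le\kappa_2,
\end{equation}
where $\kappa_1,\kappa_2\ge0$ are constants.

\begin{theorem}\label{thm:main}
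Let $\omega\in\cV$, and let $\chi'$ be a $(\delta,R)$-subsolution satisfying \eqref{eqn:chi}. Then every $C^2$ solution $\varphi$ of \eqref{eqn:main} satisfies
$$
\sup_X\big|(\varphi+\theta)-\sup_X(\varphi+\theta)\big|\le C,
$$
where $C$ depends only on $(X,\omega_X)$, $A,K,p$, and $\delta,R,\kappa_1,\kappa_2$.
\end{theorem}

This contains \cite[Theorem 2.1]{GP}, where it is also assumed that $e^{F_\omega}\ge\gamma$ for a fixed continuous function $\gamma\ge0$ with a small zero set. That this assumption can be dropped already follows by inserting \cite{GPSS2} into the original proof.

Apart from Hodge theory, we quote two classical results.

\smallskip
\noindent{\em Yau's theorem} \cite{Y}. If $g>0$ is smooth and $\int_Xg\,d\mu=1$, there is a smooth function $\psi$ with $\omega_\psi>0$ and $\omega_\psi^n=g\,\omega^n$.

\smallskip
\noindent{\em The $\alpha$-invariant} \cite{H, T}. There are $\alpha,C_X>0$, depending only on $(X,\omega_X)$, such that $\int_Xe^{-\alpha\phi}\omega_X^n\le C_X$ for all smooth $\phi$ with $\omega_X+\ddbar\phi\ge0$ and $\max_X\phi=0$.

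\medskip
Two lemmas precede the proof of the theorem. Fix $\omega\in\cV$, and let $\eta$ be the $\omega_X$-harmonic form in $[\omega]$. By the $\partial\overline\partial$-lemma, $\eta=\omega+\ddbar\rho$ for a smooth function $\rho$ with $\min_X\rho=0$. We normalize K\"ahler potentials so that they touch $\rho$ from below:
$$
\cH=\{\psi\in C^\infty(X):\ \omega_\psi>0,\ \min_X(\rho-\psi)=0\}.
$$
Note that $0\in\cH$. The first lemma is a standard consequence of \eqref{eqn:V}.

\begin{lemma}\label{lem:tail}
There is a constant $B=B(X,\omega_X,A,K,p)>0$ such that
\begin{equation}\label{eqn:tail}
\mu\{\rho-\psi\ge Ba^{-1/p}\}<a\qquad\text{for all }\psi\in\cH\text{ and }a>0.
\end{equation}
\end{lemma}

\noindent{\em Proof of Lemma \ref{lem:tail}.}
Let $\{\eta_j\}$ be an $L^2$-orthonormal basis of the real harmonic $(1,1)$-forms of $(X,\omega_X)$, so that $\eta=\sum_j(\omega,\eta_j)_{L^2}\,\eta_j$. Since $\omega$ is positive, each coefficient is bounded by a fixed multiple of $\int_X(\tr_{\omega_X}\omega)\,\omega_X^n\le nA$. Hence $\eta\le b\,\omega_X$ for some $b=b(X,\omega_X,A)>0$.

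The function $h=\rho-\psi$ has minimum $0$, and $b\,\omega_X-\ddbar h\ge\omega_\psi>0$. With $\beta=\alpha/(2b)$, the $\alpha$-invariant gives $\int_Xe^{2\beta h}\omega_X^n\le C_X$. Separating the cases $F_\omega\ge\beta h$ and $F_\omega<\beta h$, and using $(\beta h)^p\le p^pe^{\beta h}$ in the second, we get
$$
(\beta h)^pe^{F_\omega}\le|F_\omega|^pe^{F_\omega}+p^pe^{2\beta h}.
$$
Thus $\int_Xh^p\,d\mu<B^p:=\beta^{-p}(K+p^pC_X)+1$, and \eqref{eqn:tail} follows from Chebyshev's inequality. \hfill Q.E.D.

\medskip
The second lemma is the volume estimate. For $M\ge1$, set
$$
S(M)=1+B(2^nM)^{1/p}\sum_{k=0}^\infty2^{-k(1-n/p)} .
$$
This is increasing in $M$, and finite because $p>n$.

\begin{lemma}\label{lem:volume}
Suppose that $v\in C^2(X)$ satisfies
\begin{equation}\label{eqn:super}
\omega_v^n\le M\omega^n\quad\text{at every point where }\omega_v>0 .
\end{equation}
Then
$$
\mu\{v-\min_Xv\le\rho+S(M)\}\ge\frac1M .
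$$
\end{lemma}

\noindent{\em Proof of Lemma \ref{lem:volume}.}
We may assume $\min_Xv=0$. Let $W$ be the smallest upper semicontinuous function which lies above every $w\in\cH$. Then $0\le W\le\rho$, and the sets
$$
\Omega_s=\{v-W\le s\}
$$
are compact. It suffices to show that $\mu(\Omega_{S(M)})\ge1/M$. We {\bf claim} that for $0<t\le1$ and $s\in\mathbb R$,
\begin{equation}\label{eqn:step}
\mu(\Omega_s)<\frac{t^n}{M}\quad\Longrightarrow\quad\mu(\Omega_{s-r(t)})<\frac{(t/2)^n}{M},
\end{equation}
where $r(t)=B(2^nM)^{1/p}\,t^{1-n/p}$.

Assume the inequality on the left. As $\Omega_s$ is compact, there is a smooth positive function which is at least $1$ on $\Omega_s$ and has $\mu$-integral less than $t^n/M$. Dividing it by its integral, we obtain a smooth $g>0$ with $\int_Xg\,d\mu=1$ and $t^ng>M$ on $\Omega_s$. By Yau's theorem, the auxiliary equation
$$
\omega_\psi^n=g\,\omega^n
$$
has a solution $\psi\in\cH$. For an arbitrary $w\in\cH$, let $x_0$ be a minimum point of
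$$
\Psi=v-t\psi-(1-t)w .
$$
At $x_0$ we have $\omega_v\ge t\omega_\psi+(1-t)\omega_w\ge t\omega_\psi>0$, so \eqref{eqn:super} gives $t^ng(x_0)\le M$. Therefore $x_0\notin\Omega_s$. Since $\psi,w\le W$, it follows that
$$
\Psi\ge\Psi(x_0)\ge(v-W)(x_0)>s\quad\text{on }X .
$$
In particular $(1-t)w\le v-t\psi-s$. The right side is continuous and does not depend on $w$, so we may replace $w$ by $W$. This gives
$$
s-(v-W)\le t(W-\psi)\le t(\rho-\psi).
$$
Hence $\rho-\psi\ge r(t)/t$ on $\Omega_{s-r(t)}$. But $r(t)/t=Ba^{-1/p}$ for $a=(t/2)^n/M$, so the claim follows from Lemma \ref{lem:tail}.

Now suppose that $\mu(\Omega_{S(M)})<1/M$, and apply \eqref{eqn:step} successively with $t=1,\frac12,\frac14,\dots$, starting from $s=S(M)$. Since $\sum_{k\ge0}r(2^{-k})=S(M)-1$, all the levels stay above $1$, and we find $\mu(\Omega_1)<2^{-kn}/M$ for every $k$. This is impossible, because $\Omega_1$ contains the nonempty open set $\{v<1\}$. \hfill Q.E.D.

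\medskip
\noindent{\em Proof of Theorem \ref{thm:main}.}
Put $u=\varphi+\theta$, so that $\chi_\varphi=\chi'+\ddbar u$, and let
$$
M=\Big(\frac{R+\kappa_1+\delta}{\delta}\Big)^n,\qquad\varepsilon=\frac1{2M(1+\kappa_2)} .
$$

First take $v=u/\delta$. Here the subsolution is used just as in \cite{Sz, GP}. At a point $z$ where $\omega_v>0$,
\begin{equation}\label{eqn:split}
\chi_\varphi=\chi'-\delta\omega+\delta\omega_v>\chi'-\delta\omega .
\end{equation}
With eigenvalues listed in increasing order, the min-max principle shows that $\lambda[\chi_\varphi]\in\lambda[\chi']-\delta\mathbf 1+\Gamma_n$. By \eqref{eqn:main} and (ii), this vector also lies in $\partial\Gamma^{e^{F(z)}}$. Definition \ref{defn:sub} then gives $\tr_\omega\chi_\varphi\le nR$. Taking the trace in \eqref{eqn:split} and using \eqref{eqn:chi}, we obtain $\delta\,\tr_\omega\omega_v\le n(R+\kappa_1+\delta)$. So \eqref{eqn:super} holds by the arithmetic-geometric mean inequality, and Lemma \ref{lem:volume} yields
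\begin{equation}\label{eqn:min}
\mu\big\{u-\min_Xu\le\delta\,(\rho+S(M))\big\}\ge\frac1M .
\end{equation}

Next take $v=-\varepsilon u$. Since $\Gamma\subset\Gamma_1$, we have
\begin{equation}\label{eqn:laplace}
\Delta_\omega u=\tr_\omega\chi_\varphi-\tr_\omega\chi'\ge-\kappa_2 .
\end{equation}
Wherever $\omega_v>0$, the arithmetic-geometric mean inequality therefore gives
$$
\frac{\omega_v^n}{\omega^n}\le\Big(1+\frac{\varepsilon\kappa_2}{n}\Big)^n\le e^{1/(2M)} .
$$
We apply Lemma \ref{lem:volume} with $e^{1/(2M)}<2$ in place of $M$, and get
\begin{equation}\label{eqn:max}
\mu\big\{\max_Xu-u>\varepsilon^{-1}(\rho+S(2))\big\}\le1-e^{-1/(2M)}<\frac1{2M} .
\end{equation}

Finally, Lemma \ref{lem:tail} with $\psi=0$ gives
\begin{equation}\label{eqn:rho}
\mu\big\{\rho\ge B(2M)^{1/p}\big\}<\frac1{2M} .
\end{equation}
Thus some point of the set in \eqref{eqn:min} lies in neither of the sets in \eqref{eqn:max} and \eqref{eqn:rho}. Adding the bounds for $u-\min_Xu$ and $\max_Xu-u$ at that point, we conclude that
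$$
\max_Xu-\min_Xu\le(\delta+\varepsilon^{-1})\big(B(2M)^{1/p}+S(2M)\big).
$$
The right side depends only on the stated parameters. \hfill Q.E.D.

\medskip
\noindent{\bf Remark 2.1.} The metric $\omega$ enters the constants only through \eqref{eqn:tail}. The equation is used only to verify \eqref{eqn:super} for $u/\delta$ and \eqref{eqn:laplace} for $u$. Any $C^2$ function with these two properties, for some $\delta>0$, $M\ge1$ and $\kappa_2\ge0$, obeys the same bound.

\section{Examples}

\subsection{The $J$-equation}
Let $\Gamma=\Gamma_n$ and $f(\lambda)=(\sum_j\lambda_j^{-1})^{-1}$. Suppose that, for some $0<a\le1$, the eigenvalues $\nu_j$ of $\chi'$ lie in $[a,1/a]$ and satisfy
$$
\sum_{j\ne i}\frac1{\nu_j}\le e^{-F}-a,\qquad i=1,\dots,n .
$$
This is a quantitative form of the condition of Song and Weinkove \cite{SW}. Take $\delta=a^3/(4n)$. If $\lambda_j>\nu_j-\delta$ for all $j$, then $\lambda_j^{-1}<\nu_j^{-1}+a/(2n)$, so $f(\lambda)=e^F$ forces $\lambda_i<2/a$ for each $i$. Hence Theorem \ref{thm:main} applies with $R=2\sqrt n/a$, $\kappa_1=0$ and $\kappa_2=n/a$.

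\subsection{The Laplace equation}
Let $\omega\in\cV$, and let $u\in C^2(X)$ satisfy $|\Delta_\omega u|\le1$. Then Remark 2.1 applies with $\delta=\kappa_2=1$ and $M=(1+\frac1n)^n$, and the oscillation of $u$ is uniformly bounded. This is \cite[Proposition 1.1]{GPSS2} (compare \cite[Proposition 2.2]{GT}), the key step towards the bounds for Green's functions in those papers. It was an ingredient of the earlier route to Theorem \ref{thm:main}, and is here a by-product of the proof.

\begin{thebibliography}{99}

\bibitem{BEGZ} S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, {\em Monge-Amp\`ere equations in big cohomology classes}, Acta Math. 205 (2010), 199--262.

\bibitem{CC} X.X. Chen and J. Cheng, {\em On the constant scalar curvature K\"ahler metrics (I): a priori estimates}, J. Amer. Math. Soc. 34 (2021), 909--936.

\bibitem{Gu} B. Guan, {\em Second-order estimates and regularity for fully nonlinear elliptic equations on Riemannian manifolds}, Duke Math. J. 163 (2014), 1491--1524.

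\bibitem{GL} V. Guedj and C.H. Lu, {\em Degenerate complex Hessian equations on compact Hermitian manifolds}, arXiv:2302.03354.

\bibitem{GLZ} V. Guedj, C.H. Lu and A. Zeriahi, {\em Plurisubharmonic envelopes and supersolutions}, arXiv:1703.05254.

\bibitem{GT} V. Guedj and T.D. T\^o, {\em K\"ahler families of Green's functions}, arXiv:2405.17232.

\bibitem{GP} B. Guo and D.H. Phong, {\em Uniform $L^\infty$ estimates: subsolutions to fully nonlinear partial differential equations}, arXiv:2401.11572.

\bibitem{GPSS1} B. Guo, D.H. Phong, J. Song and J. Sturm, {\em Diameter estimates in K\"ahler geometry}, Comm. Pure Appl. Math. 77 (2024).

\bibitem{GPSS2} B. Guo, D.H. Phong, J. Song and J. Sturm, {\em Diameter estimates in K\"ahler geometry II: removing the small degeneracy assumption}, arXiv:2405.18280.

\bibitem{GPS} B. Guo, D.H. Phong and J. Sturm, {\em Green's functions and complex Monge-Amp\`ere equations}, J. Differential Geom. 127 (2024).

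\bibitem{GPT} B. Guo, D.H. Phong and F. Tong, {\em On $L^\infty$ estimates for complex Monge-Amp\`ere equations}, Ann. of Math. 198 (2023), 393--418.

\bibitem{GPTW} B. Guo, D.H. Phong, F. Tong and C. Wang, {\em On $L^\infty$ estimates for Monge-Amp\`ere and Hessian equations on nef classes}, arXiv:2111.14186.

\bibitem{H} L. H\"ormander, {\em An introduction to complex analysis in several variables}, Van Nostrand, Princeton, 1966.

\bibitem{K98} S. Ko\l odziej, {\em The complex Monge-Amp\`ere equation}, Acta Math. 180 (1998), 69--117.

\bibitem{K03} S. Ko\l odziej, {\em The Monge-Amp\`ere equation on compact K\"ahler manifolds}, Indiana Univ. Math. J. 52 (2003), 667--686.

\bibitem{Liu} J. Liu, {\em Complex Alexandrov-Bakelman-Pucci estimate and its applications}, arXiv:2410.04395.

\bibitem{Mc} R. Mc Gowan, {\em Concavity-free $L^\infty$ estimates and stability for fully nonlinear complex equations}, arXiv:2610.31453.

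\bibitem{SW} J. Song and B. Weinkove, {\em On the convergence and singularities of the $J$-flow with applications to the Mabuchi energy}, Comm. Pure Appl. Math. 61 (2008), 210--229.

\bibitem{Sz} G. Sz\'ekelyhidi, {\em Fully non-linear elliptic equations on compact Hermitian manifolds}, J. Differential Geom. 109 (2018), 337--378.

\bibitem{T} G. Tian, {\em On K\"ahler-Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. 89 (1987), 225--246.

\bibitem{Y} S.T. Yau, {\em On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

\end{thebibliography}

\end{document}
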